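\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\usepackage{tikz}
\usepackage{fullpage}

\title{A short proof that every $(a,b,0)$ is a crossing sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:\ }}
  {\unskip\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:\ }}
  {\unskip\hfill$\Box$\par\bigskip}

\begin{document}
\maketitle

\begin{abstract}
Let $cr_g(G)$ be the least number of crossings with which a graph $G$ can be
drawn on the orientable surface of genus~$g$. DeVos, Mohar and \v{S}\'amal
proved that for all integers $a>b>0$ some graph $G$ has $cr_0(G)=a$,
$cr_1(G)=b$ and $cr_2(G)=0$. We give a short proof of their theorem. A single
family of graphs covers all pairs $(a,b)$, and the lower bound on the torus
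needs neither induction nor a classification of drawings.
\end{abstract}

\section{Introduction}

A nonplanar graph can be accommodated by allowing its edges to cross, by adding
handles to the sphere, or by a mixture of the two. The rate of exchange between
crossings and handles is recorded by the numbers $cr_g(G)$, where $cr_g(G)$ is
the minimum number of crossings in a drawing of $G$ on the orientable surface of
genus~$g$. As usual, edges are drawn as curves whose interiors avoid the
vertices, and these interiors meet only in finitely many transversal double
points. (We allow an edge to cross itself, which has no effect on the minimum.)
The list $(cr_0(G),cr_1(G),\ldots,0)$, stopped at its first zero, is the
\emph{orientable crossing sequence} of~$G$.

Since a handle can always remove a crossing, this sequence is strictly
decreasing. \v{S}ir\'a\v{n}~\cite{Sir} showed that every convex sequence which
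decreases to zero occurs. Archdeacon, Bonnington and \v{S}ir\'a\v{n}~\cite{ABS}
conjectured that convexity is not needed, and they realized every sequence
$(a,b,0)$ with $a>b>0$ in the nonorientable setting. The orientable counterpart
is due to DeVos, Mohar and \v{S}\'amal~\cite{DMS}. It includes the sequences
$(N,N-1,0)$, which Salazar had asked about (see~\cite{DMS}), and in which the
first handle is almost useless while the second removes every remaining
crossing.

\begin{theorem}[DeVos, Mohar and \v{S}\'amal]\label{thm:main}
For all integers $a>b>0$, some simple graph has orientable crossing sequence
$(a,b,0)$.
\end{theorem}

Nonconvex crossing sequences of arbitrary length were later obtained by
McConvey~\cite{McC}. Our purpose here is to simplify the proof of
Theorem~\ref{thm:main}.

The proof in~\cite{DMS} is based on the \emph{hamburger graphs}. These involve
two gadgets: thick edges, which may not be crossed, and rigid vertices, whose
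rotation is prescribed. Their drawings on the torus are sorted into nine types,
which are analysed by induction using the homotopy classes of rows and columns.
Some small drawings are exceptional, and the sequences $(4,3,0)$ and $(a,1,0)$
are realized by separate graphs.

Our graphs are modified hamburgers. From~\cite{DMS} we take the thick frame, the
two rows with columns attached to them alternately, the idea of duplicating one
column, and the lower bound in the plane. We discard the rigid vertices and
instead pin each row to the frame between every two consecutive columns. We also
detach the ends of the rows from the frame and join the two rows by an edge.
These changes make a different argument possible on the torus: a drawing with
too few crossings contains two disjoint cycles which together fail to separate
the surface.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.5cm,y=0.95cm]
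  \draw[line width=1.8pt] (-1,0) rectangle (6,3);
  \draw[line width=1.8pt] (-1,3) to[bend left=28] (6,3);
  \draw[line width=1.8pt] (-1,0) to[bend right=28] (6,0);
  \foreach \i in {0,1,2,3,4,5}{
    \draw (\i,0)--(\i,3);
    \node[above] at (\i,3) {\small $p_{\i}$};
    \node[below] at (\i,0) {\small $q_{\i}$};
  }
  \foreach \t in {0.5,1.5,2.5,3.5,4.5}{
    \draw (\t,3)--(\t,2);
    \draw (\t,0)--(\t,1);
    \foreach \h in {0,1,2,3}{\fill (\t,\h) circle (2.4pt);}
  }
  \draw (0,2)--(4.5,2);
  \draw (0.5,1)--(5,1);
  \draw[dashed] (0.5,1)--(0.5,2);
  \foreach \i in {-1,0,1,2,3,4,5,6}{
    \fill (\i,0) circle (2.4pt);
    \fill (\i,3) circle (2.4pt);
  }
  \foreach \i in {0,2,4}{\fill (\i,2) circle (2.4pt);}
  \foreach \i in {1,3,5}{\fill (\i,1) circle (2.4pt);}
  \node at (-1.25,3) {$P$};
  \node at (-1.25,0) {$Q$};
  \node at (-0.25,2) {$U$};
  \node at (5.25,1) {$V$};
\end{tikzpicture}
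\caption{The standard drawing of $H_{4,1}$. The frame is bold and the link is
dashed.}
\label{fig:H}
\end{figure}

Let $n\ge2$. The \emph{pinned hamburger} $H_{n,1}$, shown in
Figure~\ref{fig:H}, has the following parts.
\begin{itemize}
\item The \emph{frame} consists of two disjoint cycles $P$ and $Q$ and two
further edges. The vertices of $P$ are $p_t$ and those of $Q$ are $q_t$, where
$t$ takes the values
\[
  -1,\ 0,\ \tfrac12,\ 1,\ \tfrac32,\ \ldots,\ n+\tfrac12,\ n+1,\ n+2
\]
in this cyclic order. The further edges are the \emph{left wall} $p_{-1}q_{-1}$
and the \emph{right wall} $p_{n+2}q_{n+2}$.
\item For $i=0,1,\ldots,n+1$ there is a \emph{column}, the path
$c_i=p_iy_iq_i$. It is \emph{even} or \emph{odd} according to the parity
of~$i$, and it is \emph{inner} if $1\le i\le n$.
\item For $t=\frac12,\frac32,\ldots,n+\frac12$ there are two \emph{pins}, the
edges $p_tu_t$ and $q_tv_t$.
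\item There are two \emph{rows}. The row $U$ is the path through all the $u_t$
and all the $y_i$ with $i$ even, in increasing order of subscripts. The row $V$
is the corresponding path through the $v_t$ and the $y_i$ with $i$ odd.
\item The edge $u_{1/2}v_{1/2}$ is the \emph{link}.
\end{itemize}
For $d\ge1$, we obtain $H_{n,d}$ by replacing each of the two edges of $c_1$
with $d$ parallel edges, so that there are $d$ edge-disjoint copies of~$c_1$.
The edges of the frame are declared thick. We shall see that, as long as thick
edges may not be crossed, $H_{n,d}$ has crossing sequence $(n+d-1,\,n-1,\,0)$.

\section{Tools}

We need one gadget and one fact about curves. The gadget is standard
(cf.~\cite{ABS,DMS}), and we include its short proof.

\subsection*{Thick edges}

Let $H$ be a multigraph in which some edges are called \emph{thick}. A drawing
of $H$ is \emph{proper} if no crossing involves a thick edge. We write
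$cr^*_g(H)$ for the minimum number of crossings in a proper drawing of $H$ on
the orientable surface of genus~$g$.

\begin{lemma}\label{lem:thick}
If $H$ has a proper drawing on the sphere, then there is a simple graph $G$ with
$cr_g(G)=cr^*_g(H)$ for every $g\ge0$.
\end{lemma}

\begin{proof}
Put $m=cr^*_0(H)$. To form $G$, replace each thick edge by a bundle of $2m+1$
paths of length two, and subdivide every other edge once. Drawing each bundle
along the edge it replaces shows that $cr_g(G)\le cr^*_g(H)\le m$. Conversely,
the at most $m$ crossings of an optimal drawing of $G$ involve at most $2m$
paths of any bundle. Keeping one uncrossed path from each bundle and deleting
the others, we get a proper drawing of $H$ with at most $cr_g(G)$ crossings.
\end{proof}

\subsection*{Curves on the torus}

A simple closed curve on an orientable surface has two sides. It
\emph{separates} the surface if these lie in different components of its
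complement. In particular, it does not separate if some closed curve meets it in
exactly one point and crosses it there. The next lemma is classical; see
\cite{MT} for background.

\begin{lemma}\label{lem:curves}
Let $Z$ and $Z'$ be disjoint simple closed curves on the torus $\Sigma$. Then
$Z$ separates $\Sigma$, or $Z'$ separates $\Sigma\setminus Z$.
\end{lemma}

\begin{proof}
If $Z$ does not separate $\Sigma$, then cutting along $Z$ gives a connected
surface with two boundary components and Euler characteristic~$0$, that is, an
annulus. By the Jordan curve theorem, $Z'$ separates this annulus.
\end{proof}

\section{Pinned hamburgers}

Throughout this section $n\ge2$ and $d\ge1$. In a proper drawing of $H_{n,d}$,
we call the part of the drawing which lies off the frame the \emph{filling}. The
filling is connected, since every pin and every column is attached to a row and
the link joins the two rows.

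The upper bounds all come from the \emph{standard drawing} of
Figure~\ref{fig:H}. Here the vertices of $P$, $U$, $V$ and $Q$ lie at heights
$3$, $2$, $1$ and $0$, respectively, and the horizontal coordinate of a vertex
is its subscript. The edges $p_{-1}p_{n+2}$ and $q_{-1}q_{n+2}$ pass above and
below the picture, the copies of $c_1$ run side by side, and all other edges are
straight. Each inner column, and each copy in the case of $c_1$, crosses once
the row which does not contain its middle vertex. There are no other crossings,
so the total is $n+d-1$.

\begin{lemma}\label{lem:double}
$cr^*_2(H_{n,d})=0$.
\end{lemma}

\begin{proof}
View the standard drawing on the sphere, where it lies in an annulus $A$ bounded
by $P$ and $Q$. Glue two copies of $A$ along their boundaries to form a torus.
In the first copy keep only the walls, the row $U$, its pins and the even
columns. In the second keep only the row $V$, its pins and the odd columns. This
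embeds everything except the link, for which we add one more handle.
\end{proof}

\begin{lemma}\label{lem:plane}
$cr^*_0(H_{n,d})=n+d-1$.
\end{lemma}

\begin{proof}
The standard drawing gives the upper bound. Now take any proper drawing on the
sphere, and let $C$ be the cycle $p_{-1}p_0\ldots p_{n+2}q_{n+2}\ldots
q_0q_{-1}p_{-1}$. The filling lies in one of the two discs bounded by~$C$. For
$1\le i\le n$, consider the path
\[
  q_{i-1/2}\,v_{i-1/2}\,v_{i+1/2}\,q_{i+1/2}\quad(i\text{ even}),
  \qquad
  p_{i-1/2}\,u_{i-1/2}\,u_{i+1/2}\,p_{i+1/2}\quad(i\text{ odd}).
\]
It shares no vertex with $c_i$, and its ends alternate on $C$ with those
of~$c_i$, so it crosses~$c_i$. Thus each of $c_2,\ldots,c_n$ and each of the $d$
copies of $c_1$ crosses a row or a pin. These $n+d-1$ crossings are distinct.
\end{proof}

It remains to deal with the torus.

\begin{lemma}\label{lem:torus}
$cr^*_1(H_{n,d})=n-1$.
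\end{lemma}

\begin{proof}
In the standard drawing, one handle carries the edge $u_{1/2}u_{3/2}$ over all
copies of $c_1$, which leaves $n-1$ crossings. For the lower bound we may delete
the extra copies of~$c_1$. So suppose that $H_{n,1}$ has a proper drawing on the
torus $\Sigma$ with at most $n-2$ crossings.

By Lemma~\ref{lem:curves}, one of the cycles $P$, $Q$ has its two sides in
different components of $\Sigma\setminus(P\cup Q)$. As the filling is connected,
all the pins and columns which end on this cycle approach it from the same side.
We assume that the cycle is~$Q$. (Otherwise, exchange $P$ with $Q$, $U$ with
$V$, and even with odd in what follows.)

\medskip\noindent{\bf A curve across each column.}
For $1\le k\le n$, define the path
\[
  D_k=\begin{cases}
    q_{k-1/2}\,v_{k-1/2}\,v_{k+1/2}\,q_{k+1/2} & \text{if $k$ is even,}\\[2pt]
    q_{k-1}\,y_{k-1}\,u_{k-1/2}\,u_{k+1/2}\,y_{k+1}\,q_{k+1}
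      & \text{if $k$ is odd.}
  \end{cases}
\]
If $k$ is even, then $D_k$ consists of two pins and a row edge, and it shares no
vertex with any column. If $k$ is odd, then $D_k$ consists of row edges and
edges of even columns, and it shares no vertex with any odd column.

Both ends of $D_k$ approach $Q$ from the same side as $c_k$ does. Cut a short
piece off each end of $D_k$, and join the loose ends by an arc which runs
closely alongside $Q$, on that side, past~$q_k$. The result is a closed curve
$\gamma_k$ which avoids the frame. Since $Q$ is uncrossed, the new arc crosses
$c_k$ exactly once and meets no other column, except that for odd $k$ its ends
lie on the even columns $c_{k-1}$ and~$c_{k+1}$.

\medskip\noindent{\bf Two good columns.}
Charge every crossing which involves an inner column to one of the inner columns
involved, choosing an odd one whenever possible. There are $n$ inner columns, so
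two of them, $c_i$ and $c_j$, receive no charge. If their parities differ, let
$c_j$ be the even one.

Neither of these two columns crosses itself, the other one, a row or a pin.
Moreover, an uncharged odd inner column crosses no even column. By the
description of the paths $D_k$, it follows that $D_i$ is disjoint from $c_i$,
and that $D_j$ is disjoint from both $c_i$ and~$c_j$. (For the latter, recall
that if $j$ is odd then so is~$i$.) Hence $\gamma_i$ meets $c_i$ in a single
crossing, while $\gamma_j$ meets $c_j$ in a single crossing and misses~$c_i$.

\medskip\noindent{\bf Two disjoint cycles.}
Of $c_i$ and $c_j$, extend the one with the smaller subscript to a cycle by
following $P$ and $Q$ leftwards to the left wall. Extend the other by following
$P$ and $Q$ rightwards to the right wall. Call these cycles $Z_i\supset c_i$ and
$Z_j\supset c_j$. Since the frame is uncrossed, they are disjoint simple closed
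curves. Now $\gamma_i$ meets $Z_i$ in a single crossing, so $Z_i$ does not
separate~$\Sigma$. The curve $\gamma_j$ lies in $\Sigma\setminus Z_i$ and meets
$Z_j$ in a single crossing, so $Z_j$ does not separate $\Sigma\setminus Z_i$.
This contradicts Lemma~\ref{lem:curves}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Put $n=b+1$ and $d=a-b$, so that $n\ge2$ and $d\ge1$. By
Lemmas~\ref{lem:plane}, \ref{lem:torus} and~\ref{lem:double}, the values of
$cr^*_g(H_{n,d})$ for $g=0,1,2$ are $a$, $b$ and~$0$. Lemma~\ref{lem:thick}
turns $H_{n,d}$ into a simple graph with crossing sequence $(a,b,0)$.
\end{proofof}

\end{document}
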